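# A short proof of the Gaussian tail bound for β-ensemble gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston proved that a normalised bulk gap of a β-ensemble with convex potential exceeds $g$ with probability at most $C\exp(-c\min\{g^2,Ng\})$, provided the expected bulk gaps have order $1/N$. We give a half-page proof under the same hypotheses. We add a parameter $s$ to the Vandermonde factors that straddle the gap. The partition function is log-concave in $s$, and comparing three of its values gives the theorem for all $g$ and $N$ at once. Separately, we verify the hypothesis for the GUE by integration by parts, so that Gaussian tails for GUE gaps follow without gap universality or determinantal processes.

## 1. Introduction

Let $\beta>0$, and let $V:\mathbb R\to\mathbb R$ be convex with $V(x)\ge c_2|x|-c_1$ for some $c_1,c_2>0$. The β-ensemble is the random point $\lambda$ of $\Omega=\{\lambda_1<\dots<\lambda_N\}$ with density

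$$
f(\lambda)=C_N\prod_{a<b}(\lambda_b-\lambda_a)^\beta\,\exp\Big(-\frac{\beta N}{2}\sum_j V(\lambda_j)\Big).
$$

For $1\le i<N$, write

$$
X_i=\lambda_{i+1}-\lambda_i,\qquad d_i=\mathbb E X_i,\qquad g_i=X_i/d_i .
$$

Johnston's hypothesis [J, Definition 2.5] is the following.

**(H)** For every $\delta>0$ there is $L_\delta\ge1$ such that $1/(L_\delta N)\le d_j\le L_\delta/N$ for all $N$ and all $\delta N\le j\le(1-\delta)N$.

The main theorem of [J] is its Theorem 2.7. We prove it in this explicit form.

**Theorem 1.** *Assume (H). Let $\delta>0$ and $L=L_{\delta/2}$. For all $N$, all $\delta N\le i\le(1-\delta)N$ and all $g\ge0$,*

$$
\mathbb P(g_i\ge g)\le 2^{\beta}\exp\Big(-\beta\log 2\cdot\min\Big\{\frac{g^2}{64L^4},\ \frac{\delta Ng}{16L^2}\Big\}\Big).
$$

*In particular, $\mathbb P(g_i\ge g)\le C_\delta\, e^{-c_\delta\min\{g^2,Ng\}}$.*

We also prove its consequence for the GUE, [J, Theorem 2.8].

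**Theorem 2.** *Let $\beta=2$ and $V(x)=x^2$. For every $\delta>0$ there are $C_\delta,c_\delta>0$ such that $\mathbb P(g_i\ge g)\le C_\delta\, e^{-c_\delta g^2}$ for all $N$, all $\delta N\le i\le(1-\delta)N$ and all $g\ge0$.*

### Previous results

For the GUE, Tao proved that a bulk gap at a fixed index, normalised by the semicircle density, converges to the Gaudin law [T1]. Using determinantal methods, he then proved the tail bound $C_\delta e^{-g/4}$ for $g\ll\log\log N$, and noted that the Wigner surmise predicts Gaussian decay [T2].

Theorems 1 and 2 are due to Johnston, whose proofs are the only ones I know. His proof of Theorem 1 [J, §3.3] has these steps:

1. Construct an event of typical configurations.
2. Bound from below the gain in $\log f$ at the midpoint of a typical configuration and one with a large gap.
3. Apply the Prékopa–Leindler inequality to these two sets of configurations. (He credits this step to an AI system.)
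4. Extend the bound to $g\gtrsim N$ using log-concavity of the survival function.
5. Treat small $N$ with an exponential bound obtained from convex ordering.

Theorem 2 also requires (H). Johnston derives it, for $V\in C^4$ and $\beta\ge1$, from the gap universality theorem of Erdős and Yau [EY]. For the GUE he also obtains it from [T1].

### What is new

**The proof of Theorem 1.** Section 2 contains all of it. The five steps are replaced by a Chernoff-type bound for one log-concave function of one real variable. No typical event or comparison of configurations is needed, and large $g$ and small $N$ need no further probabilistic argument.

Two ideas are retained from [J]: the use of log-concavity, and the choice of a $k\times k$ block of pairs across the gap. Apart from Jensen's inequality, the only input is the following textbook fact, which is the standard corollary of the Prékopa–Leindler inequality. We apply it once in Section 2.

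**Prékopa's theorem** [P, Theorem 6]. *If $F:\mathbb R^N\times\mathbb R\to[0,\infty)$ is log-concave and $Z(s)=\int F(\lambda,s)\,d\lambda$ is finite for every $s$, then $Z$ is log-concave.*

**An elementary verification of (H) for the GUE.** Section 3 uses integration by parts and the global semicircle law in place of [EY] or [T1]. This is needed only for Theorem 2. The same computation gives a tail bound with the sharp Gaussian constant, valid for every $N$ and every index (Proposition 5).

## 2. Proof of Theorem 1

The following lemma does not assume (H).

**Lemma 3.** *Let $1\le k\le\min\{i,N-i\}$, let $S=\lambda_{i+k}-\lambda_{i-k+1}$, and let $m\ge\mathbb E S$. Then for all $t\ge0$,*

$$
\mathbb P(X_i\ge 2t)\le 2^{\beta k^2(1-t/m)} .
$$

*Proof.* Put $n=\beta k^2$. For $s\in\mathbb R$ define

$$
Z(s)=\mathbb E\prod_{i-k<a\le i<b\le i+k}\Big(1+\frac{s}{\lambda_b-\lambda_a}\Big)_+^{\beta}.
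$$

This is the integral over $\Omega$ of $f$ with $k^2$ of its factors $(\lambda_b-\lambda_a)^\beta$ replaced by $(\lambda_b-\lambda_a+s)_+^\beta$. It is finite by the growth of $V$. Every factor of the integrand, including $1_\Omega$, is log-concave jointly in $(\lambda,s)$. So $Z$ is log-concave by Prékopa's theorem. Since $Z(0)=1$,

$$
Z(-t)\le Z(m)^{-t/m}. \tag{1}
$$

Each of the $k^2$ distances $\lambda_b-\lambda_a$ lies between $X_i$ and $S$. The function $y\mapsto(1+m/y)^n$ is convex on $(0,\infty)$, because its logarithm is. Hence Jensen's inequality gives

$$
Z(m)\ge\mathbb E(1+m/S)^n\ge(1+m/\mathbb E S)^n\ge 2^n. \tag{2}
$$

On the event $X_i\ge2t$, each $1-t/(\lambda_b-\lambda_a)$ is at least $1/2$. Therefore

$$
Z(-t)\ge 2^{-n}\,\mathbb P(X_i\ge2t). \tag{3}
$$

Substituting (2) and (3) into (1) proves the lemma. ∎

*Proof of Theorem 1.* Put $K=\lceil\delta N/2\rceil$ and $h=g/(8L^2)$. If $1\le k\le K$, the $2k-1$ indices $j$ with $|j-i|<k$ all satisfy $\delta N/2<j<(1-\delta/2)N$. By (H), Lemma 3 applies with $m=2kL/N$. Taking $2t=g/(LN)\le g\,d_i$ gives

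$$
\mathbb P(g_i\ge g)\le 2^{-\beta k(2h-k)},
$$

which is also true for $k=0$. Choose $k=\min\{\lfloor h\rfloor,K\}$.

- If $k=\lfloor h\rfloor$, then $k(2h-k)=h^2-(h-k)^2\ge h^2-1$.
- Otherwise $k=K\le h$, and $k(2h-k)\ge Kh\ge\delta Nh/2$.

Thus $k(2h-k)\ge\min\{h^2,\delta Nh/2\}-1$, which is the stated bound. ∎

## 3. The GUE

From now on $\beta=2$ and $V(x)=x^2$. We use Wigner's semicircle law [AGZ, Theorem 2.2.1]: the measure $\frac1N\sum_j\delta_{\lambda_j}$ converges weakly, in probability, to the law with density $\rho(x)=\pi^{-1}\sqrt{(2-x^2)_+}$.

For a vector field $w$ on $\Omega$, put

$$
\mathcal Dw=\frac{\operatorname{div}(fw)}{f}
=\sum_j\partial_jw_j+2\sum_{a<b}\frac{w_b-w_a}{\lambda_b-\lambda_a}-2N\sum_j\lambda_jw_j .
$$

Let $\ell=\min_jX_j$. Suppose that $w$ is locally Lipschitz and that $\ell|w|$ and $\ell^2|\nabla w|$ are bounded by a polynomial in $|\lambda|$. Then

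$$
\mathbb E\,\mathcal Dw=0. \tag{4}
$$

Indeed, $f/\ell^2$ and $|\nabla f|/\ell$ are bounded by a polynomial times $e^{-N|\lambda|^2}$. So $fw$ vanishes on $\partial\Omega$ and at infinity and has an integrable gradient, and each $\partial_j(fw_j)$ integrates to zero. All the fields used below satisfy these conditions.

With $w_j=1/(\lambda_j-z)$ and fixed nonreal $z$, (4) is the usual loop equation [Jo]. We instead take $z$ to be an eigenvalue or the midpoint of a gap. The first choice yields a random analogue of a classical sum rule for the zeros of Hermite polynomials [ABCOP].

**Proposition 4.** *The GUE satisfies (H). Moreover, $d_i\ge\sqrt3/(2N)$ for every $1\le i<N$.*

*Proof.* Fix $i$ and write $X=X_i$.

**Lower bound.** Let $v_j=1/(\lambda_j-\lambda_i)$ for $j\ne i$, and $v_i=0$. Put

$$
\sigma=\sum_jv_j,\qquad T=\sum_jv_j^2,\qquad y=\sigma+N\lambda_i .
$$

The quotient $(v_b-v_a)/(\lambda_b-\lambda_a)$ equals $-v_av_b$ when $i\notin\{a,b\}$, and equals $v_j^2$ when $\{a,b\}=\{i,j\}$. Hence

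$$
\begin{aligned}
\mathcal Dv&=-T-(\sigma^2-T)+2T-2N(N-1+\lambda_i\sigma)\\
&=2T-y^2+N^2\lambda_i^2-2N(N-1).
\end{aligned}
$$

Let $e_i$ be the $i$th coordinate vector. Since $\partial_iy=T+N$ and $\partial_i\log f=-2y$, we have $\mathcal D(ye_i)=T+N-2y^2$. Applying (4) to $v-\frac12ye_i$ gives

$$
\tfrac32\,\mathbb E T=2N^2-\tfrac32N-N^2\,\mathbb E\lambda_i^2\le2N^2 .
$$

By Jensen's inequality, $d_i^{-2}\le\mathbb EX^{-2}\le\mathbb ET\le4N^2/3$.

**Upper bound.** Put

$$
z=\frac{\lambda_i+\lambda_{i+1}}2,\qquad \kappa=\frac N2\sqrt{(2-z^2)_+},\qquad R=\kappa X .
$$

Now let $v_j=1/(\lambda_j-z)$ for all $j$, and again write $\sigma=\sum_jv_j$ and $T=\sum_jv_j^2$. Because $v_{i+1}=-v_i=2/X$,

$$
v\cdot\nabla z=0,\qquad v\cdot\nabla X=4/X,\qquad \sum_j\partial_jv_j=-T+4/X^2 .
$$

Completing the square gives

$$
\begin{aligned}
\mathcal Dv&=-T+\frac4{X^2}-(\sigma^2-T)-2N(N+z\sigma)\\
&=\frac4{X^2}-N^2(2-z^2)-(\sigma+Nz)^2 .
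\end{aligned}
$$

Let $\psi:\mathbb R\to[0,1]$ be smooth with compact support in $(-\sqrt2,\sqrt2)$. Let $\varphi\ge0$ be locally Lipschitz on $[0,\infty)$, with $\varphi$ and $\varphi'$ of polynomial growth. Apply (4) to $Gv$, where $G=\psi(z)\varphi(R)/(4\kappa^2)$, taken to be zero off the support of $\psi$. Using $\mathcal D(Gv)=G\,\mathcal Dv+v\cdot\nabla G$ and discarding the square, we obtain

$$
\mathbb E\Big[\psi(z)\Big(\frac{\varphi'(R)}R+\frac{\varphi(R)}{R^2}-\varphi(R)\Big)\Big]\ge0. \tag{5}
$$

Take $\varphi(r)=r^2$ and let $\psi$ increase to the indicator of $(-\sqrt2,\sqrt2)$. This gives $\mathbb ER^2\le3$, so $\mathbb P(R\ge3)\le1/3$.

Now suppose $\delta N\le i\le(1-\delta)N$. Choose $0<\tau<\sqrt2$ so that $\rho$ has mass less than $\delta$ outside $[-\tau,\tau]$. By the semicircle law, for $N\ge N_0(\delta)$, fewer than $\delta N$ eigenvalues lie outside $[-\tau,\tau]$ with probability at least $5/6$. On that event $|z|\le\tau$. Therefore

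$$
\mathbb P(X\ge M)\le\frac13+\frac16=\frac12,\qquad\text{where } M=\frac6{N\sqrt{2-\tau^2}} .
$$

The function $t\mapsto\mathbb P(X\ge t)$ equals $1$ at $0$, and it is log-concave by Prékopa's theorem applied to $f\,1_{\{X\ge t\}}$. It is therefore at most $2^{-t/M}$ for $t\ge M$. Integrating gives $d_i\le2M$. The finitely many $N<N_0(\delta)$ are covered by enlarging $L_\delta$. ∎

*Proof of Theorem 2.* If $g\le4N/\sqrt\delta$, then $Ng\ge\sqrt\delta\,g^2/4$, and the claim follows from Theorem 1 and Proposition 4.

For larger $g$ we use $|\lambda|^2$, as in [J]. Either $\lambda_{i+1}\ge X_i/2$ or $\lambda_i\le-X_i/2$, so $|\lambda|^2\ge\delta NX_i^2/4$. Since $d_i\ge\sqrt3/(2N)$, the event $g_i\ge g$ forces $N|\lambda|^2/2\ge3\delta g^2/32$. Rescaling $\lambda$ by $\sqrt2$ shows that $\mathbb Ee^{N|\lambda|^2/2}=2^{N^2/2}$. For $g>4N/\sqrt\delta$, Markov's inequality now gives

$$
\mathbb P(g_i\ge g)\le2^{N^2/2}e^{-3\delta g^2/32}\le e^{-\delta g^2/16}.\qquad∎
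$$

## 4. A by-product

If a GUE gap is normalised by the semicircle density at its own midpoint, (5) alone gives a bound in the form of the Wigner surmise. Let $\chi_3$ denote the length of a standard Gaussian vector in $\mathbb R^3$.

**Proposition 5.** *For the GUE, for all $N$, all $1\le i<N$ and all $h>0$,*

$$
\mathbb P\Big(N\rho\Big(\frac{\lambda_i+\lambda_{i+1}}2\Big)X_i\ge h\Big)\le\mathbb P\Big(\chi_3\ge\frac{\pi h}2\Big).
$$

*Proof.* The event on the left is $\{R\ge u\}$ with $u=\pi h/2$. Let $\alpha=\mathbb P(\chi_3\ge u)$. As in Stein's method, set

$$
\varphi(r)=\frac{e^{r^2/2}}r\int_0^r\big(\alpha-1_{\{x\ge u\}}\big)\,x^2e^{-x^2/2}\,dx .
$$

The integral increases on $[0,u]$ and then decreases to $0$, so $\varphi\ge0$. Moreover $\varphi$ is bounded, is $O(r^2)$ at $0$, and satisfies

$$
\frac{\varphi'(r)}r+\frac{\varphi(r)}{r^2}-\varphi(r)=\alpha-1_{\{r\ge u\}}\qquad(r>0,\ r\ne u).
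$$

In particular $\varphi'$ grows at most linearly. So (5) applies and gives $\mathbb E[\psi(z)1_{\{R\ge u\}}]\le\alpha$. Let $\psi$ increase to the indicator of $(-\sqrt2,\sqrt2)$, and recall that $R=0$ when $|z|\ge\sqrt2$. ∎

The bound is $O\big((1+h)e^{-\pi^2h^2/8}\big)$. The constant $\pi^2/8$ agrees with the large-gap asymptotics of the limiting sine process (see [VV]).

## References

[ABCOP] S. Ahmed, M. Bruschi, F. Calogero, M. A. Olshanetsky and A. M. Perelomov, Properties of the zeros of the classical polynomials and of the Bessel functions, *Nuovo Cimento B* 49 (1979), 173–199.

[AGZ] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[EY] L. Erdős and H.-T. Yau, Gap universality of generalized Wigner and β-ensembles, *J. Eur. Math. Soc.* 17 (2015), 1927–2036.

[J] S. G. G. Johnston, Log-concavity and concentration bounds for β-ensemble gaps, arXiv:2601.04869 (2026).

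[Jo] K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, *Duke Math. J.* 91 (1998), 151–204.

[P] A. Prékopa, On logarithmic concave measures and functions, *Acta Sci. Math. (Szeged)* 34 (1973), 335–343.

[T1] T. Tao, The asymptotic distribution of a single eigenvalue gap of a Wigner matrix, *Probab. Theory Related Fields* 157 (2013), 81–106.

[T2] T. Tao, On the distribution of eigenvalues of GUE and its minors at fixed index, arXiv:2412.10889 (2024).

[VV] B. Valkó and B. Virág, Large gaps between random eigenvalues, *Ann. Probab.* 38 (2010), 1263–1279.
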